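# The angular integral at large fields and the weak coupling phase structure of fuzzy field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar scalar field on the fuzzy sphere and on fuzzy $\mathbb{CP}^n$ without approximating its kinetic term. We show that at large fields the angular integral cancels the Vandermonde repulsion. For $n\ge2$ this gives the integral exactly on an infinite-dimensional family of eigenvalue distributions, and on the sphere it gives it up to an exponentially small error. We then solve the quartic theory in the weak coupling limit. On the sphere a condensate appears at $r\simeq-8g\log(1/g)$, and the eigenvalue distribution splits at $r\simeq-12g\log(1/g)$. Finally, we prove that a sextic potential breaks the symmetry $M\to-M$ spontaneously at fixed small coupling.

KEYWORDS: Fuzzy field theory, Multitrace matrix models, Free convolution, Phase diagram

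## 1 Introduction

A scalar field on a fuzzy space is a random matrix, and its phases can be read from the distribution of its eigenvalues. The obstacle to finding this distribution is the integral of the kinetic term over the eigenvectors. We show that this angular integral becomes simple at large fields, which is the regime that governs the origin of the phase diagram.

Section 2 sets up the model and the Gaussian tools. Section 3 treats the angular integral. Section 4 finds the weak coupling phase structure, first for a general potential and then in two examples. The rest of this introduction recalls earlier work and summarizes the results.

### 1.1 Approximations of the angular integral

The angular integral defines an effective action $S_{\rm eff}$ for the eigenvalues [2]. Its first perturbative orders were computed in [4]. The free field has a semicircular distribution [2, 3], and Polychronakos [5] used this fact to write, on the sphere,

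$$S_{\rm eff}=\tfrac12F(t_2)+\mathcal R,\qquad F(t)=\log\frac{t}{1-e^{-t}} . \tag{1.1}$$

Here $t_2$ is the variance of the eigenvalues, and the remainder $\mathcal R$ vanishes on semicircles. He also noted that for some kinetic terms $F(t)$ becomes logarithmic beyond a Bose condensation point.

Tekel [1] dropped $\mathcal R$ and obtained a phase diagram with a triple point at $g_c\approx0.02$. Above $g_c$, the one cut and two cut phases are separated by the line

$$r=-5\sqrt g-\frac1{1-e^{1/\sqrt g}} \tag{1.2}$$

of [5]. Below $g_c$ the two cut phase is not realized. Later work moved the triple point to $g_c\approx0.0049$ [6], went beyond the second moment in an approximate way [7], and varied the kinetic term [6, 8]. To our knowledge, $S_{\rm eff}$ has so far been known nonperturbatively only on semicircles. Going further is the first problem on the kinetic term posed in the outlook of [1], which suggests that moments may be the wrong variables.

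### 1.2 Summary of the results

At large fields the right variable is the logarithmic energy

$$\Sigma(\mu)=\iint\log|x-y|\,d\mu(x)\,d\mu(y)$$

of the eigenvalue distribution $\mu$. On the sphere we find $S_{\rm eff}\approx\Sigma+\frac14$, with the precise statements given in (3.6)–(3.9). In particular, $\mathcal R$ is not small, and is not even bounded.

The weak coupling solution of the full quartic theory is given in (4.8) and (4.9). Its two cut region reaches the origin, and its boundary there is not (1.2). The ordered phase of the sextic theory is established in (4.12).

The limit $N\to\infty$ is always taken first. No numerical computation is used.

## 2 Fuzzy scalar field theory

### 2.1 The model and the notation

A field on fuzzy $\mathbb{CP}^n$ is a Hermitian matrix acting on the $L$-th symmetric power of $\mathbb C^{n+1}$, so that $N=\binom{L+n}{n}$. The sphere is the case $n=1$. We write $\tau=\frac1N{\rm Tr}$, $\langle A,B\rangle=\tau(A^\dagger B)$ and $\|A\|_p=(\tau|A|^p)^{1/p}$. The probability weight is $e^{-N^2S}dM$, with

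$$S(M)=\tfrac12\langle M,\mathcal KM\rangle+\tau V(M),\qquad \mathcal KM=(n!N)^{-2/n}\sum_i[L_i,[L_i,M]] . \tag{2.1}$$

The Lebesgue measure is normalized by $\int dM\,e^{-N^2\tau M^2/2}=1$. For $n=1$ and $V=\frac12rx^2+gx^4$, the couplings are those of [1].

The matrices decompose into inequivalent $SU(n+1)$ multiplets $j=0,\dots,L$, of increasing dimensions $d_j=\binom{j+n}{n}^2-\binom{j+n-1}{n}^2$. On them $\mathcal K$ equals $j(j+n)(n!N)^{-2/n}$. Hence $\|\mathcal K\|\to1$, and the distribution $\varrho_N$ of the eigenvalues of $\mathcal K$ tends to $d\varrho=nx^{n-1}dx$ on $[0,1]$. We put

$$f(z)=\int\frac{d\varrho(x)}{x+z},\qquad t_c=f(0)=\begin{cases}\infty,&n=1,\\ n/(n-1),&n\ge2.\end{cases}$$

The letters $\mu,\nu$ denote compactly supported probability measures, with moments $m_k$. The eigenvalue distribution of $M$ is $\mu_M$, and $d_2$ is the quadratic Wasserstein distance. For diagonal matrices with ordered entries, $d_2(\mu_\Lambda,\mu_{\Lambda'})=\|\Lambda-\Lambda'\|_2$.

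Let $\sigma_t$ be the semicircle of variance $t$. The free convolution $\nu\boxplus\sigma_t$ is the limiting distribution of a matrix with distribution $\nu$ plus an independent GUE matrix of variance $t$. We use the following standard facts about it [13].

- Its resolvent obeys $G(\zeta)=G_\nu(\zeta-tG(\zeta))$.
- Its density is at most $1/(\pi\sqrt t)$.
- Its support lies within $2\sqrt t$ of the support of $\nu$, and $d_2(\nu,\nu\boxplus\sigma_t)\le\sqrt t$.

### 2.2 Gaussian fields and the nonplanar self-energy

We consider covariances $C=\int_0^\infty w(s)e^{-s\mathcal K}ds$, where $w\ge0$ is integrable and independent of $N$. The corresponding Gaussian matrix is $Z=N^{-1}\sum_a\xi_aC^{1/2}T_a$. Here the $T_a$ form an orthonormal Hermitian basis and the $\xi_a$ are independent standard normal variables.

The operator $e^{-s\mathcal K}$ is an average of conjugations by the representation matrices $U_h$, weighted by the heat kernel of $SU(n+1)$. It is therefore a contraction in every norm $\|\cdot\|_p$. Moreover,

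$$C(A)=\int\pi(dh)\,U_hAU_h^\dagger \tag{2.2}$$

for a positive measure $\pi$ of mass $\|C\|=\int w$. Using $\sum_aT_aAT_a=N^2\tau(A)$, we get

$$\mathcal E(A):=\mathbb E[ZAZ]=\int\pi(dh)\,\tau(AU_h)\,U_h^\dagger . \tag{2.3}$$

This is the nonplanar self-energy of [11], or the operator-valued variance of [12].

Formula (2.3) expresses $\mathcal E$ as a positive combination of rank one projections. By Schur's lemma it acts on the multiplet $j$ as a number $e_j$. Taking traces in (2.2) and (2.3) gives

$$e_j\ge0,\qquad \sum_jd_je_j=\|C\|,\qquad \sum_jd_je_j^2=N^{-2}\,{\rm Tr}\,C^2 . \tag{2.4}$$

The number $t:=e_0=\mathbb E\,\tau Z^2=N^{-2}{\rm Tr}\,C$ is the variance of $Z$. The map $\mathcal E/t$ is completely positive, unital and trace preserving, so it too contracts every $\|\cdot\|_p$. In particular,

$$e_j\le t,\qquad \|\mathcal E(A)\|_2^2\le t\,\langle A,\mathcal E(A)\rangle . \tag{2.5}$$

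### 2.3 Backgrounds and free convolution

Let $Y$ be a Hermitian matrix independent of $Z$, with all $\mathbb E\,\tau Y^{2k}$ bounded.

**Planarity.** By (2.2), each Wick contraction of $Z$ is an average of GUE contractions with unitaries inserted. The usual genus expansion therefore applies, and Hölder's inequality bounds the traces that occur in it. At fixed $C$, the average $\mathbb E_Z\tau(Y+Z)^k$ is the sum over noncrossing pairings up to $O(N^{-2})$, and the variance over $Z$ is $O(N^{-2})$. To this accuracy,

$$\begin{aligned}
\mathbb E_Z\tau(Y+Z)^2&=\tau Y^2+t,\\
\mathbb E_Z\tau(Y+Z)^4&=\tau Y^4+4t\,\tau Y^2+2t^2+2\langle Y,\mathcal EY\rangle,\\
\mathbb E_Z\tau(Y+Z)^6&=\tau Y^6+6t\,\tau Y^4+15t^2\tau Y^2+5t^3+6\langle Y^3,\mathcal EY\rangle\\
&\quad+3\langle Y^2,\mathcal E(Y^2)\rangle+12t\langle Y,\mathcal EY\rangle+3\|\mathcal EY\|_2^2 .
\end{aligned} \tag{2.6}$$

**A criterion for free convolution.** Suppose that $t\to t_0>0$ and

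$$\mathbb E\,\|\mathcal E(Y^k)-t_0m_k(\nu)\|_2^2\to0\quad\text{for all }k . \tag{2.7}$$

Then $\mathbb E\,|\tau(Y+Z)^k-m_k(\nu\boxplus\sigma_{t_0})|\to0$ for all $k$.

To see this, note that an innermost contraction of a noncrossing pairing produces some $\mathcal E(Y^k)$. By (2.7) and interpolation with the higher moments, it may be replaced by the number $t_0m_k(\nu)$, with an error that vanishes in every $p$-norm. Hölder's inequality and the contraction property of $\mathcal E/t$ carry this error through the rest of the expression. We repeat the step until only a trace $\tau Y^k=\tau\mathcal E(Y^k)/t$ is left, and this tends to $m_k(\nu)$. The result is the sum one obtains for a GUE matrix.

The argument also applies when a second limit is taken after $N\to\infty$.

**Random stripes.** Every $\nu$ can be realized by a background with vanishing kinetic energy. Use the oscillator basis of the symmetric power, and let $\mathcal N$ be the first occupation number. Each eigenprojection of $\mathcal N$ has $\tau\le n/L$. Group consecutive values of $\mathcal N$ into blocks of length $\lceil\sqrt L\rceil$, with projections $P_q$, and set

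$$Y_\nu=\sum_qy_qP_q ,$$

where the $y_q$ are independent with law $\nu$.

The generators $L_i$ have norm $O(L)$ and change $\mathcal N$ by at most one. Thus $[L_i,Y_\nu]$ is supported on the levels next to the block boundaries, which have total trace $O(L^{-1/2})$. It follows that

$$\langle Y_\nu,\mathcal KY_\nu\rangle=O(L^{-1/2}). \tag{2.8}$$

By (2.3), $\langle P_q,\mathcal EP_q\rangle\le\|C\|(\tau P_q)^2$. Independence of the $y_q$ and (2.5) then give

$$\mathbb E\|\mathcal E(Y_\nu^k)-t\,m_k(\nu)\|_2^2\le m_{2k}(\nu)\,t\,\|C\|\sum_q(\tau P_q)^2=O(L^{-1/2}).$$

So (2.7) holds, and the distribution of $Y_\nu+Z$ converges in probability to $\nu\boxplus\sigma_{t_0}$, in moments and hence in $d_2$.

## 3 The kinetic term effective action beyond the second moment

The effective action is defined by

$$e^{-N^2S_{\rm eff}(\Lambda)}=\int dU\,e^{-\frac12N^2\langle U\Lambda U^\dagger,\,\mathcal K(U\Lambda U^\dagger)\rangle}.$$

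It is invariant under shifts of $\Lambda$, and it satisfies

$$|S_{\rm eff}(\Lambda)-S_{\rm eff}(\Lambda')|\le\tfrac12\|\mathcal K\|\,(\|\Lambda\|_2+\|\Lambda'\|_2)\,\|\Lambda-\Lambda'\|_2 . \tag{3.1}$$

A statement about $S_{\rm eff}(\mu)$ will mean that it holds for both the upper and the lower limit along any sequence with $d_2(\mu_{\Lambda_N},\mu)\to0$.

We need one result on volumes [14, 15]. For $B_\delta(\mu)=\{M:d_2(\mu_M,\mu)<\delta\}$,

$$N^{-2}\log{\rm vol}\,B_\delta(\mu)\to\Sigma(\mu)+\tfrac34 , \tag{3.2}$$

where one takes the upper or lower limit in $N$ and then lets $\delta\to0$.

### 3.1 Two nonperturbative bounds

Define the nonincreasing function

$$\psi(t)=\frac34+\frac12\sup_{z>0}\Big[\int\log(x+z)\,d\varrho(x)-zt\Big].$$

For $t<t_c$ the supremum is attained at $f(z)=t$. As $t\to t_c$, the function tends to $\psi_\infty=\frac34-\frac1{2n}$, and for $n\ge2$ it equals $\psi_\infty$ for all $t\ge t_c$. On the sphere,

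$$\psi(t)=\tfrac14-\tfrac12\log(1-e^{-t}).$$

We will show that for all $\mu$, $\nu$ and $t>0$, with $t_2$ the variance of $\mu$ and $d=d_2(\mu,\nu\boxplus\sigma_t)$,

$$S_{\rm eff}(\mu)\ \ge\ \Sigma(\mu)+\psi(t_2), \tag{3.3}$$

$$S_{\rm eff}(\mu)\ \le\ \Sigma(\nu\boxplus\sigma_t)+\psi(t)+d+\tfrac12d^2 . \tag{3.4}$$

**The lower bound.** We may shift $\mu$ to have mean zero. For $z>0$, restrict a Gaussian integral to the conjugation invariant set $B_\delta(\mu)$ and use (3.1). This gives

$$\det(\mathcal K+z)^{-1/2}=\int dM\,e^{-\frac12N^2\langle M,(\mathcal K+z)M\rangle}\ \ge\ {\rm vol}\,B_\delta(\mu)\;e^{-N^2[S_{\rm eff}(\Lambda_N)+\frac12zt_2+O(\delta)]}.$$

Taking logarithms, using (3.2) and optimizing over $z$, we obtain (3.3).

**The upper bound.** First let $t=f(z)<t_c$, and write $\mu'=\nu\boxplus\sigma_t$. Take $M=Y_\nu+Z$, where $Z$ has covariance $(\mathcal K+z)^{-1}$. By Section 2.3 and the law of large numbers, the conditions

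$$M\in B_\delta(\mu'),\qquad \langle M,\mathcal KM\rangle\le1-zt+\delta,\qquad \langle Z,(\mathcal K+z)Z\rangle\ge1-\delta$$

hold with probability tending to one.

Fix a value of $Y_\nu$ for which their conditional probability is at least $\frac12$, and let $\Omega$ be the set of matrices $M$ that satisfy them. The third condition bounds the Gaussian density on $\Omega$ from above. Hence

$${\rm vol}\,\Omega\ge\tfrac12\det(\mathcal K+z)^{-1/2}\,e^{N^2(1-\delta)/2}. \tag{3.5}$$

The set $B_\delta(\mu')$ is a union of unitary orbits and contains $\Omega$. It therefore contains an orbit, through some ordered $\Lambda'$, on which $\Omega$ has Haar measure at least ${\rm vol}\,\Omega/{\rm vol}\,B_\delta(\mu')$. Whenever $U\Lambda'U^\dagger\in\Omega$, the triangle inequality gives

$$\langle U\Lambda_NU^\dagger,\mathcal K(U\Lambda_NU^\dagger)\rangle^{1/2}\le\sqrt{1-zt+\delta}+d+\delta+o(1).$$

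We keep only these $U$ in the angular integral. By (3.2) and (3.5),

$$S_{\rm eff}(\mu)\le\tfrac12\big(\sqrt{1-zt}+d\big)^2+\Sigma(\mu')+\tfrac34+\tfrac12\int\log(x+z)\,d\varrho-\tfrac12 .$$

Since $0\le zt\le1$, this implies (3.4). For $t\ge t_c$, write $\nu\boxplus\sigma_t=(\nu\boxplus\sigma_{t-t'})\boxplus\sigma_{t'}$ and let $t'\uparrow t_c$.

### 3.2 Cancellation of the Vandermonde repulsion

**Free convolutions.** Take $\mu=\nu\boxplus\sigma_t$ with arbitrary $\nu$, so that $d=0$. On the sphere the two bounds give

$$0\le S_{\rm eff}(\mu)-\Sigma(\mu)-\tfrac14\le-\tfrac12\log(1-e^{-t}). \tag{3.6}$$

For $n\ge2$ and $t\ge t_c$ they coincide. The large $N$ limit then exists and equals

$$S_{\rm eff}(\nu\boxplus\sigma_t)=\Sigma(\nu\boxplus\sigma_t)+\frac34-\frac1{2n}. \tag{3.7}$$

When $\nu$ is a point mass, (3.3) and (3.4) agree for every $t$. Since $\Sigma(\sigma_t)=\frac12\log t-\frac14$, they reproduce the function $\frac12F(t)$ of (1.1).

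**Large fields of any shape.** Let $\Sigma(\mu)$ be finite, and let $\mu^{(s)}$ be the dilation of $\mu$ by the factor $s$. We claim that

$$\lim_{s\to\infty}\big[S_{\rm eff}(\mu^{(s)})-\Sigma(\mu^{(s)})\big]=\psi_\infty . \tag{3.8}$$

The lower bound is (3.3). For the upper bound, put $\mu_\eta=\mu\boxplus\sigma_\eta$. These measures are transported by the velocity field $v_\eta(x)={\rm P}\!\int d\mu_\eta(y)/(x-y)$. Their energy obeys $\frac{d}{d\eta}\Sigma(\mu_\eta)=2\int v_\eta^2\,d\mu_\eta$ and decreases to $\Sigma(\mu)$ as $\eta\to0$ [14, 16]. By the Cauchy–Schwarz inequality,

$$d_2(\mu,\mu_\eta)^2\le\eta\int_0^\eta d\eta'\int v_{\eta'}^2\,d\mu_{\eta'}=\tfrac12\eta\,[\Sigma(\mu_\eta)-\Sigma(\mu)]=o(\eta).$$

Now apply (3.4) to $\mu^{(s)}$ with $\nu=\mu^{(s)}$ and fixed $t$. The measure $\nu\boxplus\sigma_t$ is the dilation of $\mu_{t/s^2}$. Hence both $d$ and $\Sigma(\nu\boxplus\sigma_t)-\Sigma(\mu^{(s)})$ vanish as $s\to\infty$. Letting $t\to\infty$ proves (3.8).

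On the sphere, (3.8) determines the remainder in (1.1) at large fields:

$$\mathcal R(\mu^{(s)})\to\Sigma(\mu)-\Sigma(\sigma_{t_2}).$$

The semicircle maximizes $\Sigma$ at fixed variance, so this limit is strictly negative for every other shape.

**All distributions.** For every $\mu$, including measures with atoms,

$$-1\le S_{\rm eff}(\mu)-\Sigma(\mu\boxplus\sigma_1)\le\tfrac94 . \tag{3.9}$$

The upper bound is (3.4) with $\nu=\mu$ and $t=1$, since then $d\le1$ and $\psi(1)\le\frac34$.

For the lower bound, let $\Lambda_N+\Delta$ be an ordered matrix approximating $\mu\boxplus\sigma_1$, so that $\|\Delta\|_2\le1+o(1)$. The inequality

$$\tfrac12\langle A+B,\mathcal K(A+B)\rangle\le\langle A,\mathcal KA\rangle+\langle B,\mathcal KB\rangle$$

gives $S_{\rm eff}((\Lambda_N+\Delta)/\sqrt2)\le S_{\rm eff}(\Lambda_N)+\frac12+o(1)$. By (3.3), the left side is at least $\Sigma(\mu\boxplus\sigma_1)-\frac12\log2+\frac14+o(1)$, and the bound follows.

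As an example, take $\mu=\frac12(\delta_s+\delta_{-s})$ with $s$ large. The measure $\mu\boxplus\sigma_1$ consists of two bumps of mass $\frac12$, with bounded width and density. Thus $S_{\rm eff}=\frac12\log s+O(1)$, whereas the second moment approximation on the sphere gives $\log s+o(1)$.

## 4 Phase structure at weak coupling

### 4.1 A general potential

We now let the coupling $g$ be small and introduce

$$\ell=\log\frac1g,\qquad \varepsilon=\frac{\log\ell}{\ell},\qquad \theta=\begin{cases}\ell,&n=1,\\ t_c,&n\ge2,\end{cases}\qquad \varphi=\frac{M}{\sqrt\theta}.$$

We take $V(M)=g\theta^2W(\varphi)$, where $W$ is a fixed monic polynomial of even degree $2k\ge4$. In this section, $O(\cdot)$ bounds hold for all small $g$ and all $N\ge N_0(g)$, with constants independent of $g$ and $N$.

We will show that $\varphi$ is, up to a small error, a long wavelength background plus an *independent* Gaussian field, and we will bound the energy of this background. The picture is that of the mean field limit of a Wick ordered potential [18].

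Two scales and two covariances will be used:

$$m=\frac g\ell,\qquad T=\frac1{g\ell^2},\qquad C_m=\frac1\theta(\mathcal K+m)^{-1},\qquad C_T=\frac1\theta\int_0^{2T}e^{-s\mathcal K}ds .$$

Both covariances have variance $t=1+O(\varepsilon)$. On the sphere this is because $f(m)$ and $\int_0^1(1-e^{-2Tx})\,dx/x$ both equal $\ell+O(\log\ell)$. For $n\ge2$ the corresponding integrals are $t_c-O(m\log\frac1m)$ and $t_c-O(1/T)$.

**Bounds on the moments.** The distribution of $\varphi$ is stationary for the Langevin equation

$$d\varphi_s=-\big(\mathcal K\varphi_s+g\theta\,W'(\varphi_s)\big)ds+\sqrt{2/\theta}\;N^{-1}dB_s , \tag{4.1}$$

where $B$ is a standard Brownian motion for $\langle\cdot,\cdot\rangle$. We start the process in equilibrium.

Following Da Prato and Debussche [17], we subtract a linear solution. Let $X_s$ be driven by the same noise, with drift $-(\mathcal K+m)X_s$, and start it in its own equilibrium. This is the Gaussian law with covariance $C_m$, whose moments are $O(1)$ by planarity. The difference $A=\varphi-X$ obeys

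$$\dot A=-\mathcal KA-g\theta\,W'(A+X)+mX .$$

For even $p$ we have $\langle A^{p-1},\mathcal KA\rangle\ge0$. Indeed, in an eigenbasis of $A$ this is a positive multiple of

$$\sum_{i,\alpha,\beta}|(L_i)_{\alpha\beta}|^2\,(a_\alpha^{p-1}-a_\beta^{p-1})(a_\alpha-a_\beta).$$

Put $p'=p+2k-2$. The inequalities of Hölder and Young, together with $m\le g\theta$, give

$$\frac1p\frac{d}{ds}\tau A^p\le g\theta\Big[-\tau A^{p'}+O(1+\tau X^{p'})\Big].$$

We take expectations and average over a long time interval. The time average of $\mathbb E\,\tau A^{p'}$ is then $O(1)$. Since $\varphi=A+X$ is stationary,

$$\mathbb E\,\|\varphi\|_p^p=O(1)\quad\text{for every fixed }p. \tag{4.2}$$

**Decomposition of the field.** Integrating (4.1) up to time $T$ gives

$$\varphi_T=Y+Z+D,\qquad Y=e^{-T\mathcal K}\varphi_0,\qquad D=-g\theta\int_0^Te^{-(T-s)\mathcal K}\,W'(\varphi_s)\,ds . \tag{4.3}$$

The stochastic integral $Z$ is Gaussian with covariance $C_T$ and is independent of $Y$. The heat semigroup contracts every $p$-norm, so by (4.2) the moments of $Y$ are $O(1)$ and

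$$(\mathbb E\|D\|_p^p)^{1/p}=O(g\theta T)=O(1/\ell). \tag{4.4}$$

From now on, $\mathcal E$ refers to the covariance $C_T$.

**The free energy.** Let $\mathcal F=-N^{-2}\log\int dM\,e^{-N^2S}$. Separating the Gaussian weight of $X$, we have

$$\mathcal F=\tfrac12\int\log(x+m)\,d\varrho_N+\mathcal G,\qquad \mathcal G=-N^{-2}\log\mathbb E\,e^{-N^2\mathcal U(X)},$$

where $\mathcal U(\varphi)=g\theta^2\,\tau W(\varphi)-\frac12m\theta\,\tau\varphi^2$. The first term of $\mathcal F$ equals $-\frac1{2n}+O(m\theta)$.

Jensen's inequality can be used in both directions. In the interacting measure, $e^{N^2\mathcal G}=\mathbb E\,e^{N^2\mathcal U(\varphi)}$, so $\mathcal G\ge\mathbb E\,\mathcal U(\varphi)$. In the Gaussian measure shifted by an independent $Y_\nu$,

$$\mathcal G\le\tfrac12\theta\,\mathbb E\langle Y_\nu,(\mathcal K+m)Y_\nu\rangle+\mathbb E\,\mathcal U(Y_\nu+X).$$

We insert (4.3) and (4.4) into the first inequality, and the results of Section 2.3 into the second. For any fixed $\nu$ this gives

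$$\mathbb E\,\tau W(Y+Z)-O(\varepsilon)\ \le\ \frac{\mathcal F+\frac1{2n}}{g\theta^2}\ \le\ \int W\,d(\nu\boxplus\sigma_1)+O(\varepsilon). \tag{4.5}$$

### 4.2 The quartic potential

Take $V=\frac12rx^2+gx^4$ with

$$r=-4(2+a)\,g\theta , \tag{4.6}$$

where $a$ is a fixed real number. Then $W=x^4-2(2+a)x^2$. Write $a_+=\max(a,0)$ and

$$\nu_a=\tfrac12\big(\delta_{\sqrt{a_+}}+\delta_{-\sqrt{a_+}}\big).$$

With $\nu=\nu_a$, the integral on the right of (4.5) equals $-2-2a-a_+^2$. By (2.6), the left side is

$$\mathbb E\big[\tau Y^4-2a\,\tau Y^2+2\langle Y,\mathcal EY\rangle\big]-2-2a+O(\varepsilon).$$

Since $y^4-2ay^2\ge(y^2-a_+)^2-a_+^2$, we obtain

$$\mathbb E\,\|Y^2-a_+\|_2^2+2\,\mathbb E\langle Y,\mathcal EY\rangle=O(\varepsilon). \tag{4.7}$$

Both terms are nonnegative by (2.4). The two sides of (4.5) therefore match, and

$$\boxed{\ \mathcal F=-\frac1{2n}-g\theta^2\big(2+2a+a_+^2+O(\varepsilon)\big).\ } \tag{4.8}$$

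By (4.7) and the moment bounds, $Y^{2i}-a_+^i$ and $Y^{2i+1}-a_+^iY$ tend to zero in mean square. So does $\mathcal EY$, by (2.5) and (4.7). This is condition (2.7) for $\nu_a$. Together with (4.4), it proves that for every $p\in\mathbb N$

$$\boxed{\ \lim_{g\to0}\ \limsup_{N\to\infty}\ \mathbb E\,\big|\tau\varphi^p-m_p(\nu_a\boxplus\sigma_1)\big|=0 .\ } \tag{4.9}$$

The limiting distribution is that of a Gaussian matrix in a two-level source [13, 19]. Its resolvent solves

$$G\,\big[(\zeta-G)^2-a_+\big]=\zeta-G .$$

Its support is one interval for $a\le1$ and two intervals for $a>1$. For $0\le a\le1$, the density at zero is $\sqrt{1-a}/\pi$.

The matrix $Y$ essentially retains only the modes with $j/L\lesssim\sqrt g\,\ell$, which are a vanishing fraction of all modes. By (4.7) they carry the weight $\mathbb E\,\tau Y^2\to a_+$, while $\tau\varphi\to0$. They therefore form a non-uniform condensate when $a>0$. There are three regimes:

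| Range | Condensate | Limiting distribution |
|---|---|---|
| $a<0$ | none | semicircle |
| $0<a<1$ | weight $a$ | one cut, not a semicircle |
| $a>1$ | weight $a$ | two symmetric cuts |

The boundaries between them are

$$r_{\rm cond}\simeq-8g\theta,\qquad r_{\rm split}\simeq-12g\theta , \tag{4.10}$$

with $\theta=\log(1/g)$ on the sphere and $\theta=n/(n-1)$ on $\mathbb{CP}^n$. The scaled free energy has a second order singularity on the first line and is analytic on the second.

At $a=1$ the density vanishes like $|x|^{1/3}$, and $m_4/m_2^2=7/4$. On the line (1.2), the second moment model has instead a quadratic zero and $m_4/m_2^2=5/4$.

### 4.3 The sextic potential and symmetry breaking

In the quartic theory, $\mathcal E$ enters (2.6) with a positive sign. It pushes the condensate out of the lowest multiplets, which is the stripe mechanism of Gubser and Sondhi [10]. We now show that a sextic term can reverse this effect. Take

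$$W=x^6-(6+2u)x^4+(b+9+8u)x^2,\qquad 1<u<3,\qquad u^2\le b<4u-3 .$$

An example is $W=x^6-10x^4+29x^2$, which has $u=2$ and $b=4$. Write $W_0=\int W\,d\sigma_1$.

**The ordered phase.** For $\nu=\delta_y$, the integral on the right of (4.5) is

$$W_0+y^6+(9-2u)y^4+(b+3-4u)y^2 .$$

Since $b<4u-3$, its minimum over $y$ is $W_0-\kappa$ with $\kappa>0$. On the left of (4.5), we use (2.6) with $t=1+O(\varepsilon)$ and complete a square:

$$\begin{aligned}\mathbb E\,\tau W(Y+Z)-W_0=\mathbb E\Big[&\|Y^3-uY+3\mathcal EY\|_2^2+3\langle Y^2,\mathcal E(Y^2)\rangle+(b-u^2)\,\tau Y^2\\&+\langle Y,(2u\mathcal E-6\mathcal E^2)Y\rangle\Big]+O(\varepsilon).\end{aligned} \tag{4.11}$$

The first three terms are nonnegative. Let $P$ be the projection onto the multiplets with $e_j>u/3$. Since $e_j\le1+O(\varepsilon)$, the fourth term is at least $-(6-2u+O(\varepsilon))\|PY\|_2^2$. We also have $\|PY\|_2\le\|P\varphi_0\|_2$. Hence (4.5) gives

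$$\boxed{\ \mathbb E\,\|P\varphi\|_2^2\ \ge\ \frac{\kappa}{6-2u}-O(\varepsilon).\ } \tag{4.12}$$

By (2.4), $d_je_j\le2T/\theta$. So $P$ involves only multiplets $j\le j_0(g)$, with $j_0$ independent of $N$.

Thus, at *fixed* small $g$, finitely many modes keep an amplitude of order one as $N\to\infty$. Their joint law is invariant under $M\to-M$ and, by (4.2) and (4.12), does not concentrate at zero. The symmetry is spontaneously broken.

For fixed $u$ and large $b$, the polynomial $W$ is strictly convex, and so is the action. The Brascamp–Lieb inequality [20] then bounds the mean square of each mode by a multiple of $N^{-2}$. There is therefore a true phase transition in $b$ at fixed small $g$, on the sphere and on every $\mathbb{CP}^n$.

**Uniform order for $n\ge2$.** We show that $e_j<2/5$ for all $j\ge1$ when $g$ is small. We use (2.4) and $d_j\ge n(n+2)$.

For $n\ge3$ we have $\int x^{-2}d\varrho=n/(n-2)$. Subtracting the term $j=0$ in the last sum of (2.4) gives

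$$n(n+2)\,e_j^2\le\frac{n}{(n-2)t_c^2}-1+o(1)=\frac1{n(n-2)}+o(1),$$

so $e_j^2\le\frac1{45}+o(1)$.

For $n=2$, split the integral defining $\theta C_T$ at $s=8$. The part $s>8$ has variance at most $\frac14+o(1)$, and by (2.5) it contributes at most this much to $\theta e_j$. The part $s<8$ is the function $c(x)=(1-e^{-8x})/x\le\min(8,1/x)$ of $\mathcal K$. It satisfies $\int c\,d\varrho\ge\frac74$ and $\int c^2d\varrho\le1+2\log8$, so it contributes at most

$$\Big[\tfrac18\big(1+2\log8-\tfrac{49}{16}\big)\Big]^{1/2}+o(1)<0.52 .$$

With $\theta=2$, this gives $e_j<0.39$.

For $n\ge2$ and $u\ge6/5$, the projection $P$ therefore retains only the constant mode, and (4.12) is a lower bound on $\mathbb E(\tau\varphi)^2$. This is the uniform order phase.

### 4.4 Lessons learned

Near the origin the potential energy is only of order $g\theta^2$. On the sphere, the second moment model charges $\Sigma(\sigma_{t_2})-\Sigma(\mu)$, which is of order one, for any change of shape away from a semicircle. By (3.6), the true cost of passing to $\nu\boxplus\sigma_t$ is at most of order $e^{-t}$. This is why the approximation delays the splitting until $|r|\sim\sqrt g$, and why it misses the two cut region near the origin.

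The simulations of [9] use the variables $\tilde b=r\sqrt N$ and $\tilde c=4Ng$. At $N=64$ and $\tilde c=0.05$, their published fit places the disorder to non-uniform order transition at $|\tilde b|\approx0.14$. The lines (4.10) give $0.11$ and $0.16$, while (1.2) gives $0.56$. This comparison is only indicative, since at such a small coupling $N=64$ is far from our order of limits.

## 5 Conclusions and outlook

We have extended the nonperturbative knowledge of the angular integral from semicircles to free convolutions and to large fields of any shape with finite logarithmic energy. For arbitrary distributions we have determined it up to an absolute constant. We have solved the full quartic theory in the weak coupling limit, where the lines (4.10) replace the second moment phase diagram. We have also proved that the sextic theory has an ordered phase. Several questions remain open.

**The gap at fixed coupling.** The lines (4.10) are transitions of the limiting solution as $g\to0$. For $a>1$, (4.9) shows that the fraction of eigenvalues in the gap tends to zero. We have not shown that this fraction is exactly zero at fixed $g$, nor that the quartic free energy is singular at fixed $g$.

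**Intermediate fields.** Between the perturbative regime and the large field regime, we have only the bounds (3.3), (3.4) and (3.9). We have not proved that $S_{\rm eff}$ has a large $N$ limit for every $\mu$.

**The ordered phase on the sphere.** For $n=1$, (4.12) does not decide whether the order is uniform or consists of macroscopic domains. Deciding this requires a more accurate version of (4.5).

**Other scalings.** The simulations locate a triple point at fixed $\tilde b$ and $\tilde c$, where $g\sim1/N$. That limit is not covered by our results.
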